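\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newcounter{mycount}
\theoremstyle{plain}
\newtheorem{theorem}[mycount]{Theorem}
\newtheorem{corollary}[mycount]{Corollary}
\newtheorem{lemma}[mycount]{Lemma}
\newtheorem{conjecture}[mycount]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\asc{\mathsf{asc}}
\def\dist{\mathsf{dist}}
\def\zero{\mathsf{zero}}
\def\Q{\mathbb{Q}}
\def\V{\mathcal{V}}
\def\Oh{\mathcal{O}}
\def\J{\mathcal{J}}
\def\G{\mathcal{G}}
\def\Lie{\mathfrak{L}}
\def\Sym{\mathrm{Sym}}

\title[Restricted growth sequences and Vassiliev invariants]{Beyond the Fishburn bound: restricted growth sequences and the number of Vassiliev invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
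By the work of Stoimenow (1998) and Zagier (2001), the number of linearly independent Vassiliev knot invariants of degree $n$ is at most the number of ascent sequences of length $n$, which has order $n!\sqrt n\,(6/\pi^2)^n$. We improve this bound by a superexponential factor, to $n!/(\log n)^{(5/4-o(1))n}$. In particular there are eventually fewer such invariants than set partitions. The same bound holds for finite type invariants of integral homology spheres.

Our proofs filter Jacobi diagrams by their largest packings of disjoint cycles and encode the successive quotients by restricted growth sequences. In this encoding the Eulerian statistic $\dist$ counts the cycles and the Stirling statistic $\zero$ counts the legs.
\end{abstract}

\maketitle

\section{Introduction and Main results}

Inversion sequences and their subclasses connect permutation statistics with partially ordered sets, $q$-series, modular forms and knots. This paper concerns the last of these connections.

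An \emph{inversion sequence} is a sequence $s=(s_1,\ldots,s_n)$ of integers with $0\le s_i<i$. Put
\begin{align*}
\asc(s)&:=|\{i: s_i<s_{i+1}\}|,\\
\dist(s)&:=|\{s_1,\ldots,s_n\}\setminus\{0\}|,\\
\zero(s)&:=|\{i:s_i=0\}|.
\end{align*}
In the terminology of \cite{fjlyz,jin}, the first two statistics are \emph{Eulerian} and the third is \emph{Stirling}. We call $s$ an \emph{ascent sequence} if $s_i\le 1+\asc(s_1,\ldots,s_{i-1})$ for all $i\ge2$, and a \emph{restricted growth sequence} if $s_i\le 1+\max(s_1,\ldots,s_{i-1})$ for all $i\ge 2$. The second class is contained in the first. Ascent sequences of length $n$ are counted by the \emph{Fishburn number} $\xi_n$ \cite{bcdk}. Restricted growth sequences encode set partitions. Their number is the Bell number $B_n$, and those with $\dist(s)=r-1$ are counted by the Stirling number of the second kind $S(n,r)$.

Joint distributions of Euler--Stirling statistics were found in \cite{fjlyz,js} for ascent sequences and by Jin \cite{jin} for all inversion sequences. Related asymptotic questions are treated in \cite{hj,hjs}. Among the motivations given in \cite{jin} is the bijection of \cite{bcdk} between ascent sequences and Stoimenow's regular linearized chord diagrams. These diagrams were introduced to attack a problem in topology, which we take up here: \emph{how many Vassiliev invariants are there?}

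Let $\V_n$ be the space of rational Vassiliev knot invariants of degree at most $n$. For large $n$, the dimension of $\V_n/\V_{n-1}$ was bounded by $(n-1)!$ by Chmutov and Duzhin \cite{cd}, and by $(n-2)!/2$ by Ng \cite{ng}. Stoimenow \cite{sto} proved that
\begin{align}\label{E:sto}
\dim \V_n/\V_{n-1}\le \xi_n,
\end{align}
and deduced the bound $n!/1.1^n$. Bollob\'as and Riordan \cite{br} obtained $n!/(2\log 2+o(1))^n$, and Zagier \cite{zag} then showed that
\begin{align}\label{E:zag}
\xi_n\sim \frac{12\sqrt3}{\pi^{5/2}}\,e^{\pi^2/12}\;n!\,\sqrt n\,\Big(\frac{6}{\pi^2}\Big)^n .
\end{align}
Up to polynomial factors, \eqref{E:sto} and \eqref{E:zag} give the best upper bound known to us; see \cite{cdm} for a survey. All these bounds are within an exponential factor of $n!$. Our first main result shows that the true dimension is not.

Write $\Oh_m$ for the space of rational invariants of integral homology $3$-spheres that have finite type at most $m$ in the sense of Ohtsuki \cite{oht}.

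\begin{theorem}\label{T:1}
As $n\to\infty$,
\begin{align*}
\dim\V_n\le \frac{n!}{(\log n)^{(5/4-o(1))n}}\qquad\mbox{and}\qquad
\dim\Oh_{3n}\le \frac{n!}{(\log n)^{(5/4-o(1))n}} .
\end{align*}
\end{theorem}

Hence even the subclass of restricted growth sequences is larger than necessary.

\begin{corollary}\label{C:1}
For every $c>0$ and all sufficiently large $n$,
\[
\dim\V_n\le c^nB_n\le c^n\xi_n\le c^n\,n!.
\]
\end{corollary}

Both families of invariants are governed by the spaces $\J_{n,u}$ of connected Jacobi diagrams of degree $n$ with $u$ legs, which we define in Section \ref{S:2}. Such a diagram has first Betti number
\[
g:=n+1-u,
\]
and we use this notation throughout. Our second main result is an explicit bound for each of these spaces, in terms of one Eulerian and one Stirling statistic.

\begin{theorem}\label{T:2}
For $n\ge1$ and $0\le u\le n$,
\begin{align}\label{E:main}
\dim\J_{n,u}\le\sum_{s}\binom{n+\dist(s)-1}{n}
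=\binom nu\sum_{r=1}^{g}\binom{n+r-1}{n}S(g,r),
\end{align}
where $s$ runs over the restricted growth sequences of length $n+2$ that begin with $0,1$ and satisfy $\zero(s)=u+1$.
\end{theorem}

Theorem \ref{T:2} already gives Theorem \ref{T:1} with $1$ in place of $5/4$. The further gain comes from our third result, which removes the largest terms of \eqref{E:main}.

\begin{theorem}\label{T:3}
The inequality \eqref{E:main} remains true if one keeps only the terms in which $r=\dist(s)$ satisfies
\begin{align}\label{E:cond}
g-1\le 2r\,(2k+1+r^{1/k})\qquad\mbox{for every integer }k\ge1 .
\end{align}
Consequently
\begin{align}\label{E:loop}
\dim\J_{n,u}\le 16^n\,\frac{g^g}{(\log g)^{(5/4-o(1))g}},
\end{align}
where the term $o(1)$ depends only on $g$ and tends to $0$ as $g\to\infty$.
\end{theorem}

\begin{remark}
The local move that we use is classical. Two edges leaving a cycle at adjacent vertices may be exchanged at the cost of a diagram with a shorter cycle. On the circle of a chord diagram this move underlies the Poincar\'e--Birkhoff--Witt isomorphism of \cite{bn}, and diagrams glued from symmetrized wheels appear, for instance, in \cite{saw}. Our contribution is to apply the move on all cycles of a maximum packing at once. The rest of the diagram is then a forest, and forests are much less numerous than trivalent graphs. Theorem \ref{T:3} also uses a cycle packing argument of the kind introduced by Erd\H{o}s and P\'osa \cite{ep}.
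\end{remark}

Section \ref{S:2} recalls the passage from invariants to diagrams and introduces the filtration. Theorem \ref{T:2} is proved in Section \ref{S:3}, and Theorem \ref{T:3} in Section \ref{S:4}. We deduce Theorem \ref{T:1} and Corollary \ref{C:1} in Section \ref{S:5}, and list some open questions in Section \ref{S:6}.

\section{From invariants to Jacobi diagrams}\label{S:2}

Graphs are finite and may have loops and multiple edges. A loop is a cycle of length $1$, and two parallel edges form a cycle of length $2$.

\begin{definition}
A \emph{Jacobi diagram} is a connected graph whose vertices have degree $1$ or $3$, together with a cyclic order of the three half-edges at each trivalent vertex. The vertices of degree $1$ are its \emph{legs}, and its \emph{degree} is half the number of its vertices. Let $\J_{n,u}$ be the $\Q$-vector space spanned by the isomorphism classes of Jacobi diagrams of degree $n$ with $u$ legs, modulo the following relations.
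\begin{itemize}
\item[(AS)] Reversing the cyclic order at one vertex multiplies a diagram by $-1$.
\item[(IHX)] Let $e$ be an edge with two distinct trivalent ends, and let $a,b,c,d$ be the other four half-edges at these ends. Write $D[ab|cd]$ for the diagram in which the ends of $e$ carry the cyclic orders $(a,b,e)$ and $(e,c,d)$, all else being unchanged. Then
\begin{align}\label{E:ihx}
D[ab|cd]+D[bc|ad]+D[ca|bd]=0 .
\end{align}
\end{itemize}
\end{definition}

A diagram of degree $n$ with $u$ legs has $3n-u$ edges, so its first Betti number is $g=n+1-u$. If $u=n+1$ it is a tree. For $n\ge2$ such a tree has two legs adjacent to the same vertex, and it vanishes by (AS).

We need two known facts. The first is Kontsevich's theorem \cite{kon}, combined with Bar-Natan's description \cite{bn} of the Hopf algebra of chord diagrams (see also \cite{cdm}). With $\V_{-1}=0$, it gives
\begin{align}\label{E:knots}
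\sum_{n\ge0}\dim(\V_n/\V_{n-1})\,t^n=\prod_{n\ge2}\prod_{u=1}^{n}(1-t^n)^{-\dim\J_{n,u}} .
\end{align}
The second is due to Garoufalidis and Ohtsuki \cite{go} and Le \cite{le}. With $\Oh_{-3}=0$, it reads
\begin{align}\label{E:spheres}
\sum_{n\ge0}\dim(\Oh_{3n}/\Oh_{3n-3})\,t^n=\prod_{n\ge1}(1-t^n)^{-\dim\J_{n,0}} .
\end{align}
No other topology is used.

Until the end of Section \ref{S:4} we fix $n\ge1$ and $0\le u\le n$. Then $g\ge1$, so every diagram contains a cycle.

\begin{definition}
The \emph{type} of a Jacobi diagram $D$ is the pair $(r,L)$, where $r$ is the largest number of pairwise vertex-disjoint cycles in $D$, and $L$ is the least total length of $r$ such cycles. We order pairs by
\[
(r',L')\prec(r,L)\iff r'>r,\ \mbox{ or }\ r'=r\mbox{ and }L'<L .
\]
For example, the complete graph $K_4$ has type $(1,3)$. A square with two opposite sides doubled has the smaller type $(2,4)$.
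\end{definition}

Disjoint cycles are independent in homology, so $1\le r\le g$. Also $L\le 2n$. The definition has two immediate consequences.
\begin{itemize}
\item[(P1)] A diagram containing $r$ disjoint cycles of total length $L$ has type $\preceq(r,L)$.
\item[(P2)] A diagram containing $r+1$ disjoint cycles has type $\prec(r,L)$ for every $L$.
\end{itemize}
Let $\J^{\preceq(r,L)}$ and $\J^{\prec(r,L)}$ be the subspaces of $\J_{n,u}$ spanned by the diagrams of type $\preceq(r,L)$ and $\prec(r,L)$, respectively, and set
\[
\G_{r,L}:=\J^{\preceq(r,L)}/\J^{\prec(r,L)} .
\]
Only finitely many types occur and they are totally ordered. Therefore
\begin{align}\label{E:sum}
\dim\J_{n,u}=\sum_{r=1}^g\sum_{L}\dim\G_{r,L}.
\end{align}

\section{Proof of Theorem \ref{T:2}}\label{S:3}

We first show that $\G_{r,L}$ is spanned by coloured forests. We then pass from forests to Lie monomials, and from Lie monomials to words.

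\begin{definition}
An \emph{$r$-coloured forest} is a forest $F$ whose vertices have degree $1$ or $3$, with a cyclic order at each trivalent vertex and a colour from $\{0,1,\ldots,r\}$ on each leaf. Each of the colours $1,\ldots,r$ must occur.

A \emph{closure} of $F$ is obtained as follows. For each $i\ge1$, choose a cyclic order of the leaves of colour $i$, and join them in this order by a directed cycle of new edges. Each of these leaves becomes trivalent and receives the cyclic order
\begin{align}\label{E:orient}
(\mbox{incoming half-edge},\ \mbox{half-edge of }F,\ \mbox{outgoing half-edge}).
\end{align}
The leaves of colour $0$ remain as legs.
\end{definition}

For example, a tripod with three leaves of colour $1$ closes up to $K_4$. A union of $u$ disjoint edges, each with ends coloured $0$ and $1$, closes up to the wheel with $u$ legs.

Whether a closure is connected does not depend on the chosen orders. We say that $F$ has \emph{class $(r,L)$} if it is $r$-coloured, has $2n$ vertices, has $u$ leaves of colour $0$ and $L$ leaves of non-zero colour, and has connected closures. A tree with $l$ leaves has $2(l-1)$ vertices, so the number $T$ of trees in such a forest satisfies
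\begin{align}\label{E:T}
L+u-T=n .
\end{align}

\begin{lemma}\label{L:swap}
Let $F$ have class $(r,L)$. All closures of $F$ lie in $\J^{\preceq(r,L)}$, and they have the same image $[F]$ in $\G_{r,L}$. This image does not change when the colours $1,\ldots,r$ are permuted. The map $F\mapsto[F]$ respects the relations {\rm(AS)} and {\rm(IHX)} performed inside $F$.
\end{lemma}

\begin{proof}
The $r$ new cycles of a closure are disjoint and have total length $L$. So the closure lies in $\J^{\preceq(r,L)}$ by (P1).

A set with at most two elements has only one cyclic order, and any two cyclic orders of a larger set are related by exchanges of consecutive elements. It is therefore enough to compare two closures that differ by exchanging consecutive leaves $v,w$ of a colour that occurs $\ell\ge3$ times.

Let $e$ be the new edge from $v$ to $w$ in the first closure. Let $a$ be the incoming half-edge at $v$, let $d$ be the outgoing half-edge at $w$, and let $b$ and $c$ be the half-edges of $F$ at $v$ and $w$. By \eqref{E:orient}, the two closures are $D[ab|cd]$ and $D[ac|bd]$. Now \eqref{E:ihx} and (AS) give
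\[
D[ab|cd]-D[ac|bd]=-D[bc|ad].
\]
In $D[bc|ad]$ the half-edges $a$ and $d$ meet at a single vertex. The cycle of length $\ell$ has thus become a cycle of length $\ell-1$, and the other $r-1$ cycles are untouched and disjoint from it. By (P1), this diagram has type $\preceq(r,L-1)\prec(r,L)$. Hence $[F]$ is well defined.

Permuting the non-zero colours does not change the set of closures. Finally, the forests in an (AS) or (IHX) relation inside $F$ have the same leaves and the same class. Closing all of them with the same cyclic orders gives a relation in $\J_{n,u}$.
\end{proof}

\begin{lemma}\label{L:span}
The elements $[F]$, where $F$ has class $(r,L)$, span $\G_{r,L}$.
\end{lemma}

\begin{proof}
Let $D$ have type $(r,L)$, and choose disjoint cycles $C_1,\ldots,C_r$ in $D$ of total length $L$. Direct each cycle. By (AS), we may assume after a change of sign that the vertices of the cycles are oriented as in \eqref{E:orient}.

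Delete the edges of $C_1,\ldots,C_r$ and call the remaining graph $F$. The vertices of $C_i$ now have degree $1$. Give them colour $i$, and give the legs of $D$ colour $0$. A cycle in $F$ would avoid all vertices of degree $1$, so it would be disjoint from $C_1,\ldots,C_r$. This contradicts the maximality of $r$. Hence $F$ is a forest of class $(r,L)$, and $D$ is one of its closures.
\end{proof}

Now fix $r$. Let $\Lie$ and $\mathfrak A$ be the free Lie algebra and the free associative algebra over $\Q$ on the letters $x_0,x_1,\ldots,x_r$. Put
\[
W:=\Sym(\Lie)^{\otimes r},
\]
where $\Sym$ denotes the symmetric algebra and the tensor factors are numbered $1,\ldots,r$. This space is graded by the total number $T$ of Lie factors. It is also graded by the matrices $M=(m_{ij})$ with $1\le i\le r$ and $0\le j\le r$, where $m_{ij}$ is the degree in $x_j$ of the $i$-th tensor factor.

\begin{definition}
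For $i,j\ge1$, draw an arrow $i\to j$ when $m_{ij}>0$. The matrix $M$ is \emph{admissible} if its entries sum to $n$, its entries $m_{i0}$ sum to $u$, and each of $2,\ldots,r$ can be reached from $1$ by following arrows. Let $W_T$ be the part of $W$ with $T$ Lie factors and admissible matrix.
\end{definition}

Let $\Gamma$ be the group of permutations of $\{2,\ldots,r\}$. It acts on $W$ by permuting the letters and the tensor factors simultaneously, and it preserves each $W_T$.

\begin{lemma}\label{L:lie}
If $L$ and $T$ are related by \eqref{E:T}, then there is a $\Gamma$-invariant surjective linear map $W_T\to\G_{r,L}$.
\end{lemma}

\begin{proof}
We attach to each bracket monomial a tree with a distinguished leaf, its \emph{root}. A letter $x_j$ gives a single edge, with the root at one end and a leaf of colour $j$ at the other. For $[P,Q]$, merge the roots of the trees of $P$ and $Q$ into one vertex and attach a new root to it, with cyclic order $(P,Q,\mbox{new root})$. If the monomial occurs in the $i$-th tensor factor, give its root colour $i$.

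A product of $T$ monomials with admissible matrix gives in this way a forest $F$ with $T$ trees and $n$ non-root leaves, of which $u$ have colour $0$. So $F$ has $2n$ vertices and $n+T-u=L$ leaves of non-zero colour. Every tree has a root of non-zero colour, and an arrow $i\to j$ means that some tree contains both colours $i$ and $j$. Admissibility therefore implies that all the colours $1,\ldots,r$ occur and that the closures of $F$ are connected. Thus $F$ has class $(r,L)$, and we send the product to $[F]$.

Antisymmetry of the bracket becomes (AS). The monomial $[[a,b],c]$ with root $d$ becomes the configuration $[ab|cd]$, so the Jacobi identity becomes \eqref{E:ihx}. The forest does not depend on the order of the Lie factors within a tensor factor. By Lemma \ref{L:swap}, we obtain a well-defined $\Gamma$-invariant linear map $W_T\to\G_{r,L}$.

It remains to prove surjectivity. Let $F$ have class $(r,L)$. Call two non-zero colours adjacent if they occur in a common tree of $F$. Since the closures of $F$ are connected, this graph on $\{1,\ldots,r\}$ is connected, and every tree has a leaf of non-zero colour. Let $\delta(j)$ be the distance from $1$ to $j$ in this graph. Root each tree at a leaf of non-zero colour with the least possible value of $\delta$. This expresses $F$ as the forest of a product of $T$ bracket monomials.

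We check that the matrix of this product is admissible. A colour $j\geq2$ shares a tree with a colour at distance $\delta(j)-1$, and no colour in that tree is closer to $1$. So the root of that tree has a colour $i$ with $\delta(i)=\delta(j)-1$, and $i\to j$ is an arrow. By induction on $\delta(j)$, every $j$ can be reached from $1$. The conditions on the sums of entries follow from \eqref{E:T}, since no root has colour $0$. Lemma \ref{L:span} now shows that the map is surjective.
\end{proof}

\begin{lemma}\label{L:count}
For $1\le r\le g$, the number of sequences $s$ in Theorem \ref{T:2} with $\dist(s)=r$ is $\binom nu S(g,r)$, and
\[
\sum_L\dim\G_{r,L}\le\binom nu\binom{n+r-1}{n}S(g,r).
\]
\end{lemma}

\begin{proof}
To build $s$, first choose which $u$ of its last $n$ entries are zero. The remaining $n+1-u=g$ non-zero entries encode a partition of a $g$-set into $r$ blocks. This proves the first claim.

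By Lemma \ref{L:lie}, the sum $\sum_L\dim\G_{r,L}$ is at most the dimension of the space of $\Gamma$-coinvariants of $\bigoplus_TW_T$. By the Poincar\'e--Birkhoff--Witt theorem (see \cite{reu}), the symmetrization map
\[
\Sym(\Lie)\to\mathfrak A,\qquad P_1\cdots P_m\mapsto\frac1{m!}\sum_{\sigma\in\mathfrak S_m}P_{\sigma(1)}\cdots P_{\sigma(m)},
\]
is a linear isomorphism. It preserves the degree in each letter and commutes with permutations of the letters. Hence $\bigoplus_TW_T$ is isomorphic, as a representation of $\Gamma$, to the space whose basis consists of the $r$-tuples of words $(w_1,\ldots,w_r)$ with admissible matrix. The group $\Gamma$ permutes this basis, so the dimension of the coinvariants is the number of orbits.

We choose a representative of each orbit by renaming the indices $2,\ldots,r$. The indices $0$ and $1$ keep their names. Read $w_1$ from left to right, then the word whose index has received the new name $2$, then the word whose index has received the new name $3$, and so on. Whenever a letter with an unnamed index appears, give that index the least unused name.

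The procedure cannot stall. Indeed, suppose that $i<r$ words have been read and the name $i+1$ has not been given. Then the indices of these $i$ words form a proper subset of $\{1,\ldots,r\}$ that contains $1$ and is closed under arrows. This contradicts admissibility.

After the renaming, let $s$ consist of $0,1$ followed by the indices of the letters of $w_1w_2\cdots w_r$. Then $s$ is a restricted growth sequence of length $n+2$ with $\dist(s)=r$ and $\zero(s)=u+1$. The representative is determined by $s$ together with the lengths of its $r$ words. These lengths are non-negative and sum to $n$, so there are at most $\binom{n+r-1}{n}$ choices for them.
\end{proof}

{\em Proof of Theorem \ref{T:2}}. Sum the inequality of Lemma \ref{L:count} over $r$ and use \eqref{E:sum}. \qed

\section{Proof of Theorem \ref{T:3}}\label{S:4}

By Lemma \ref{L:swap}, we are free to choose the closure that represents $[F]$. When $r$ is too small, we shall find a closure with more than $r$ disjoint cycles, which forces $[F]=0$. We need two standard lemmas on graphs, and include their proofs.

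\begin{lemma}\label{L:pair}
Mark $l$ leaves of a tree whose vertices have degree at most $3$. Then there are $\lfloor l/2\rfloor$ pairwise vertex-disjoint paths, each joining two marked leaves.
\end{lemma}

\begin{proof}
If $l$ is odd, discard one marked leaf. Pair the rest so that the total length of the connecting paths is least. If two of the paths shared an edge, we could pair their two ends on one side of that edge and their two ends on the other side. This would reduce the total length by at least $2$. So the paths are edge-disjoint. A vertex common to two of them would be an inner vertex of both, and would have degree at least $4$.
\end{proof}

\begin{lemma}\label{L:pack}
Let $H$ be a graph with $r$ vertices and $m$ edges that does not contain $r+1$ pairwise edge-disjoint cycles. Then $m\le r\,(2k+1+r^{1/k})$ for every integer $k\ge1$.
\end{lemma}

\begin{proof}
As long as there is a cycle of length at most $2k$, delete its edges. This happens at most $r$ times, so at most $2kr$ edges are deleted. The remaining graph $H'$ has no cycle of length at most $2k$.

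Put $d=r^{1/k}$, and suppose that $H'$ has more than $(d+1)r$ edges. Deleting vertices of degree at most $d+1$ one at a time leaves a non-empty subgraph in which all degrees exceed $d+1$. From any vertex of this subgraph there start more than $d^k=r$ non-backtracking walks of length $k$. Two of them end at the same vertex. Their union has at most $2k$ edges and is not a forest, which is a contradiction. Hence $m\le 2kr+(d+1)r$.
\end{proof}

\begin{lemma}\label{L:vanish}
If $\G_{r,L}\ne0$, then $r$ satisfies \eqref{E:cond}.
\end{lemma}

\begin{proof}
By Lemma \ref{L:span}, there is a forest $F$ of class $(r,L)$ with $[F]\ne0$. Let $T$ be its number of trees. Apply Lemma \ref{L:pair} to the leaves of non-zero colour in each tree. This gives $m$ vertex-disjoint paths in $F$, where by \eqref{E:T}
\begin{align}\label{E:m}
m\ge\frac{L-T}{2}=\frac{n-u}{2}=\frac{g-1}{2}.
\end{align}
Let $H$ be the graph on $\{1,\ldots,r\}$ with one edge for each path, joining the colours of its two ends. The half-edges of $H$ at a vertex $i$ correspond to distinct leaves of colour $i$.

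Suppose that $H$ has edge-disjoint cycles $Z_0,\ldots,Z_r$. Each of them that passes through $i$ uses two half-edges there, and so selects a pair of leaves of colour $i$. Different cycles select disjoint pairs. For each $i$, choose a cyclic order of the leaves of colour $i$ in which the two members of every selected pair are consecutive. Let $D$ be the resulting closure of $F$.

In $D$, the members of each selected pair are joined by a new edge. The paths that correspond to the edges of $Z_j$, together with one such new edge for each vertex of $Z_j$, form a cycle of $D$. The vertex set of this cycle is the union of the vertex sets of those paths. Hence the $r+1$ cycles obtained from $Z_0,\ldots,Z_r$ are vertex-disjoint. By (P2), $D$ has type $\prec(r,L)$, so $[F]=0$ by Lemma \ref{L:swap}. This is a contradiction.

Therefore Lemma \ref{L:pack} applies to $H$. Combining it with \eqref{E:m} gives \eqref{E:cond}.
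\end{proof}

{\em Proof of Theorem \ref{T:3}}. The first assertion follows from \eqref{E:sum} and Lemmas \ref{L:count} and \ref{L:vanish}.

Let $\rho(g)$ be the least positive integer $r$ satisfying \eqref{E:cond}; clearly $\rho(g)\le g$. A partition of a $g$-set into $r$ blocks is determined by the least elements of its blocks and by the block of each other element. Hence $S(g,r)\le\binom{g-1}{r-1}r^{g-r}$. Since $r\le g\le n+1$, we also have
\[
\binom nu\le2^n,\qquad\binom{n+r-1}{n}\le4^n,\qquad\sum_{r=1}^g\binom{g-1}{r-1}\le2^n .
\]
It follows that
\begin{align}\label{E:max}
\dim\J_{n,u}\le16^n\max_{\rho(g)\le r\le g}r^{g-r}.
\end{align}

Now let $g\to\infty$ and take
\[
k=\Big\lceil\frac{\log g}{\log\log g-2\log\log\log g}\Big\rceil\sim\frac{\log g}{\log\log g}.
\]
For $r\le g$ we have $r^{1/k}\le\log g/(\log\log g)^2=o(k)$. So \eqref{E:cond} yields
\[
\rho(g)\ge\Big(\frac14-o(1)\Big)\frac{g\log\log g}{\log g}.
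\]
Fix $0<\theta<1/4$ and put $r_1=\theta g\log\log g/\log g$. Then $r_1\le\rho(g)$ for large $g$, and
\[
\log r_1=\log g-(1+o(1))\log\log g .
\]
The function $f(x)=(g-x)\log x$ has the decreasing derivative $g/x-1-\log x$. This derivative is negative at $r_1$ for large $g$, because $g/r_1=o(\log g)$. Hence, for all $r\ge\rho(g)$,
\[
f(r)\le f(r_1)=g\log r_1-r_1\log r_1=g\log g-(1+\theta+o(1))\,g\log\log g .
\]
Since $\theta$ may be taken arbitrarily close to $1/4$, the bound \eqref{E:loop} follows from \eqref{E:max}. \qed

\section{Proof of Theorem \ref{T:1} and Corollary \ref{C:1}}\label{S:5}

{\em Proof of Theorem \ref{T:1}}. Fix $1<\kappa<5/4$ and put
\[
\varphi(x):=\frac{3x}{(\log(x+9))^{\kappa}} .
\]
For $x\ge1$ this function is increasing and at least $1$. Use \eqref{E:loop} for large $g$, and \eqref{E:max} for the finitely many remaining values of $g$. We obtain a constant $C_1$ such that, for all $n\geq1$ and $0\le u\le n$,
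\[
\dim\J_{n,u}\le C_1^n\,\varphi(g)^g\le C_1^n\,\varphi(n+1)^{n+1}.
\]
We have $\varphi(n+1)\le2\varphi(n)$ and $\varphi(n+1)\le6^n$. So there is a constant $C_2\ge1$ with
\[
p_n:=\sum_{u=0}^n\dim\J_{n,u}\le(C_2\,\varphi(n))^n\qquad(n\ge1).
\]

The coefficient of $t^m$ in \eqref{E:knots} or \eqref{E:spheres} counts the monomials of degree $m$ in a set of commuting variables, of which at most $p_j$ have degree $j$. For $1\le m\le n$ it is therefore at most
\[
\sum_{\substack{m_1+\cdots+m_l=m\\ l\ge1,\ m_i\ge1}}p_{m_1}\cdots p_{m_l}\le2^{m-1}(C_2\,\varphi(n))^n .
\]
Sum over $0\le m\le n$ and use $n^n\le e^nn!$. For $n\ge2$, both $\dim\V_n$ and $\dim\Oh_{3n}$ are then at most
\[
(2C_2\,\varphi(n))^n\le\frac{(6eC_2)^n\,n!}{(\log n)^{\kappa n}} .
\]
The factor $(6eC_2)^n$ is $(\log n)^{o(n)}$, and $\kappa<5/4$ was arbitrary. This proves the theorem. \qed

\medskip
{\em Proof of Corollary \ref{C:1}}. Placing $1,\ldots,r$ in different blocks shows that $B_n\ge S(n,r)\ge r^{n-r}$. With $r=\lfloor n/\log n\rfloor$ this gives
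\[
\log B_n\ge n\log n-n\log\log n-O(n).
\]
By Theorem \ref{T:1}, we get $\dim\V_n\le B_n\,(\log n)^{-(1/4-o(1))n}$, which is eventually below $c^nB_n$. The inequalities $B_n\le\xi_n\le n!$ come from the inclusions between the three classes of sequences. \qed

\section{Final remarks}\label{S:6}

Theorem \ref{T:1} does not determine the growth of $\dim\V_n$, and a wide gap remains. For the primitive invariants of degree $n$, Dasbach \cite{das} proved the lower bound $e^{c\sqrt n}$ for every $c<\pi\sqrt{2/3}$ and all large $n$. Our upper bound is still of the form $n^{(1-o(1))n}$. We leave three questions.
\begin{enumerate}
\item Is there a $\delta>0$ such that $\dim\V_n\le n^{(1-\delta)n}$ for large $n$? By the estimates in Section \ref{S:4}, it would be enough to show that $\G_{r,L}=0$ whenever $g$ is large and $r<\delta'g$, for some fixed $\delta'>0$.
\item How far can the exponent $5/4$ be raised? We have used the relation (IHX) only on the edges of the packed cycles and inside the forest, and never on an edge that joins a packed cycle to the rest of the diagram.
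\item Is $\dim\V_n$ bounded by an exponential function of $n$?
\end{enumerate}

For small $n$, the bound \eqref{E:main} is weaker than Stoimenow's inequality \eqref{E:sto}. It would be desirable to have a replacement for \eqref{E:sto} that holds in every degree, with ascent sequences replaced by restricted growth sequences.

\begin{conjecture}
For every $n\ge1$, we have $\dim\V_n/\V_{n-1}\le B_n$.
\end{conjecture}

This holds for $n\le12$ by the computed dimensions listed in \cite{cdm}, and for all sufficiently large $n$ by Corollary \ref{C:1}.

\end{document}
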